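\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\DeclareMathOperator{\psd}{psd}
\DeclareMathOperator{\PS}{PS}

\begin{document}
\title[Chains of pseudosimilar vertices]{Chains of pseudosimilar vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two vertices of a graph are pseudosimilar if deleting them gives isomorphic graphs, although no automorphism takes one to the other. Ivanov recently asked how many times in succession one can delete a vertex which has a pseudosimilar mate, and in particular whether the process can use up all but a bounded number of vertices. We answer this exactly: for every $n \ge 8$ the longest such chain in a graph of order $n$ has length $n-7$, and exponentially many graphs have a chain of this length whose members are all connected and asymmetric. We also show that the corresponding maximum for forests is $\lfloor (n-7)/4 \rfloor$, and that a chain of length $n - o(n)$ need not be driven by any one hidden automorphism.
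\end{abstract}

\maketitle

\section{Introduction}

If the graphs $G - u$ and $G - v$ are isomorphic, must there be an automorphism of $G$ taking $u$ to $v$? The question comes up almost at once when one thinks about the Reconstruction Conjecture (see~\cite{BH} for a survey). The answer is no, as Harary and Palmer~\cite{HP} showed in the 1960s, and it is no even for trees.

Let us say that two vertices $u$ and $v$ of a graph $G$ are \emph{similar} if some automorphism of $G$ maps $u$ to $v$. They are \emph{pseudosimilar} if $G - u \cong G - v$ but they are not similar, and in this case each is a \emph{mate} of the other. Kimble, Schwenk and Stockmeyer~\cite{KSS} constructed graphs in which every vertex has a mate, and graphs with large sets of mutually pseudosimilar vertices. Godsil and Kocay~\cite{GK} showed that every pseudosimilar pair arises by deleting part of an orbit of an automorphism of a larger graph, and Kirkpatrick, Klawe and Corneil~\cite{KKC} characterised the pairs which occur in trees. Further references can be found in~\cite{Lauri,LS}.

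We shall be concerned with a question of Ivanov~\cite{Iv}: for how long can pseudosimilarity survive if the pseudosimilar vertices are themselves deleted, one after another?

\begin{defn}
An \emph{active chain} of length $k$ in a graph $G$ is a sequence of distinct vertices $v_1, \ldots, v_k$ such that $v_j$ has a mate in $G - \{v_1, \ldots, v_{j-1}\}$ for each $1 \le j \le k$. The \emph{pseudosimilarity depth} $\psd(G)$ is the greatest length of an active chain in $G$, and $\PS(n)$ is the maximum of $\psd(G)$ over all graphs of order $n$.
\end{defn}

It is known that no graph with fewer than eight vertices contains a pseudosimilar pair (see~\cite{KSS,Iv}). Applying this at the last step of a chain, Ivanov observed that
\begin{equation}\label{upper}
\PS(n) \; \le \; n - 7 \qquad \text{for every } n \ge 8.
\end{equation}
In the other direction he proved that $\PS(n) \ge n - O(\sqrt{n})$, and that
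$$\PS(n) \; \ge \; n - O\left( \frac{(\log n)^2}{\log\log n} \right)$$
for infinitely many $n$. His paper closes with three problems. The first asks whether there are infinitely many graphs $G$ with $\psd(G) \ge |V(G)| - C$ for some constant $C$, and whether every graph along the chain can be connected and asymmetric (that is, without a non-trivial automorphism). Our main theorem answers both questions, with the best possible constant and for every order.

\begin{thm}\label{main}
For every $n \ge 8$,
$$\PS(n) \; = \; n - 7.$$
Moreover, at least $2^{\lfloor (n-8)/3 \rfloor}$ pairwise non-isomorphic graphs of order $n$ have an active chain of length $n - 7$ along which every graph is connected and asymmetric.
\end{thm}

As in~\cite{Iv}, we attach a long sequence of vertices periodically to a `clock', a graph with a cyclic symmetry, and obtain isomorphic subgraphs by shifting the sequence one place. In~\cite{Iv} the sequence is an independent set and its members are told apart by the clock, which is therefore obliged to grow with $n$. We shall instead join two members of the sequence according to the difference of their indices. Blocks of this kind (Toeplitz graphs) are the `semi-homogeneous blocks' of Bollob\'as, Brightwell and Morris~\cite{BBM}, who showed that such a block is present whenever two vertex-deleted subgraphs of an \emph{ordered} graph coincide. We need only the easy converse, that deleting either end of such a block gives the same graph. The block then records the order of the sequence up to reversal, and a clock with six vertices is enough to rule out the reversal.

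Ivanov's second problem asks for the maximum depth among trees, planar graphs, graphs of bounded degree and regular graphs. He singles out trees as particularly natural, and here the answer is quite different from that in Theorem~\ref{main}.

\begin{thm}\label{forests}
For every $n \ge 7$, the maximum of $\psd(F)$ over all forests $F$ of order $n$ is
$$\left\lfloor \frac{n-7}{4} \right\rfloor.$$
This value is attained by a tree whenever $n \equiv 3 \pmod 4$. For general $n$, the maximum over trees is $n/4 - O(n^{2/3})$.
\end{thm}

Regular graphs have depth zero: if $G$ is $d$-regular then the neighbours of $u$ are the vertices of degree $d - 1$ in $G - u$, so any isomorphism from $G - u$ to $G - v$ extends to an automorphism. For the remaining two classes we have only lower bounds. Theorem~\ref{forests} provides one for planar graphs, and the proof of Theorem~\ref{main} provides the following.

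\begin{cor}\label{degree}
Let $\Delta \ge 4$ and $n \in \N$. There is a graph $G$ of order $n$ and maximum degree at most $\Delta$ such that
$$\psd(G) \; \ge \; (3\Delta - 10) \left\lfloor \frac{n}{3\Delta - 3} \right\rfloor.$$
\end{cor}

In each construction of~\cite{Iv}, the whole chain is produced by one automorphism of a larger graph. The third problem asks whether, when the depth is linear, a positive fraction of a chain must be produced in this way. To make this precise, call $\rho$ an \emph{ambient automorphism} of $G$ if it is an automorphism of some graph containing $G$ as an induced subgraph. Given an active chain, let $G'$ be the graph present just before $v_j$ is deleted. We say that $\rho$ \emph{accounts for} step $j$ if $\rho$ or $\rho^{-1}$ restricts to an isomorphism from $G' - u$ to $G' - v_j$, for some mate $u$ of $v_j$ in $G'$. Even a chain of length $n - O(\sqrt{n})$ can consist of many short, unrelated pieces.

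\begin{thm}\label{ambient}
For every $t \ge 2$ there is a connected graph of order $n = t(t+15)/2$ which has an active chain of length $n - 7t$, such that no ambient automorphism accounts for more than $t$ steps of the chain.
\end{thm}

Section~\ref{exsec} introduces the graphs and trees which give our lower bounds, and Section~\ref{mainsec} contains the proofs of Theorem~\ref{main} and Corollary~\ref{degree}. Most of the work lies in Section~\ref{treesec}, where we study a single pseudosimilar pair in a tree. Theorems~\ref{forests} and~\ref{ambient} are proved in Section~\ref{proofsec}, and Section~\ref{qsec} lists what we have not been able to settle.

\section{Extremal examples, and notation}\label{exsec}

All graphs are finite and simple. We write $|G|$ for the order of $G$, write $G[X]$ for the subgraph induced by $X$, and write $G + H$ for a disjoint union. An isomorphism of rooted trees is required to preserve the root, and a rooted tree is \emph{trivial} if it has one vertex. Since a graph is determined by the multiset of its components, $G + K \cong H + K$ implies $G \cong H$; we refer to this as \emph{cancellation}. Note also that pseudosimilar vertices have the same degree, as one sees by counting edges.

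Deleting a vertex may disconnect a graph, so we first check that components can be treated separately.

\begin{lemma}\label{comps}
Let $v$ be a vertex of a component $C$ of a graph $G$. Then $v$ has a mate in $G$ if and only if it has a mate in the graph $C$. If some mate of $v$ lies in another component $C'$, then $C' \cong C$.

Consequently $\psd(G + H) = \psd(G) + \psd(H)$ for all graphs $G$ and $H$.
\end{lemma}

\begin{proof}
Let $u \in V(C)$. By cancellation, $G - u \cong G - v$ if and only if $C - u \cong C - v$. Also $u$ and $v$ are similar in $G$ if and only if they are similar in $C$. So they are mates in $G$ precisely when they are mates in $C$.

Now let $u \in V(C')$ be a mate of $v$, where $C' \neq C$. Cancellation gives
$$(C' - u) + C \; \cong \; C' + (C - v).$$
Every component of $C - v$ is smaller than $C$, so $C \cong C'$, and hence $C' - u \cong C - v$. Let $\theta : C' \to C$ be an isomorphism. Then $C - \theta(u) \cong C - v$. Since $\theta(u)$ is similar to $u$ in $G$, it is not similar to $v$. Thus $\theta(u)$ is a mate of $v$ in $C$.

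It follows that the active chains of $G + H$ are exactly the interleavings of an active chain of $G$ with one of $H$, which proves the last assertion.
\end{proof}

Here are the graphs used in Theorem~\ref{main}. Call a set $L \subset \{1,4,7,10,\ldots\}$ \emph{admissible} if $1 \in L$. The subscripts of $a$, $b$ and $V$ below are read modulo $3$, but those of $x$ are not.

\begin{defn}
Let $m \ge 1$ and let $L$ be admissible. The graph $G_m(L)$ has the $m + 6$ vertices
$$a_0, a_1, a_2, \quad b_0, b_1, b_2, \quad x_1, \ldots, x_m,$$
and the following edges:
\begin{itemize}
\item[$(a)$] $a_i a_{i+1}$ and $a_i b_i$, for each $i \in \Z/3\Z$;
\item[$(b)$] $x_j a_j$ and $x_j b_{j+1}$, for each $1 \le j \le m$;
\item[$(c)$] $x_j x_k$, whenever $1 \le j < k \le m$ and $k - j \in L$.
\end{itemize}
\end{defn}

For instance, $G_m(\{1\})$ consists of a triangle with three pendant edges, together with a path which winds around it. Each $G_m(L)$ is connected, because every vertex outside the triangle $a_0a_1a_2$ has a neighbour in it.

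\begin{prop}\label{shift}
If $m \ge 2$ and $L$ is admissible, then
$$G_m(L) - x_1 \; \cong \; G_m(L) - x_m \; = \; G_{m-1}(L).$$
\end{prop}

\begin{proof}
The equality is clear. The rules $(a)$, $(b)$ and $(c)$ are unchanged when every subscript is increased by one. So the map $a_i \mapsto a_{i+1}$, $b_i \mapsto b_{i+1}$, $x_j \mapsto x_{j+1}$ is an isomorphism from $G_m(L) - x_m$ to $G_m(L) - x_1$.
\end{proof}

Our trees are obtained by stringing together copies of a smaller tree, as in the classical examples (see~\cite{HP,KKC}). Let $B$ be a tree with two chosen vertices $p$ and $q$ which are not similar, and let $m \ge 1$ and $r \ge 0$. Take disjoint copies $B_1, \ldots, B_m$ of $B$ and new vertices $c_1, \ldots, c_{m-1}$. Join $c_i$ to the copy of $q$ in $B_i$, to the copy of $p$ in $B_{i+1}$, and to $r$ new leaves. The result is a tree $T_m(B,r)$ with
\begin{equation}\label{order}
|T_m(B,r)| \; = \; m|B| + (m-1)(r+1).
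\end{equation}

\begin{prop}\label{string}
If $m \ge 2$, then $\psd\big( T_m(B,r) \big) \ge (m-2)\big( 1 + \psd(B) \big)$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m = 2$ being trivial. Let $m \ge 3$ and $T = T_m(B,r)$. Both $T - c_1$ and $T - c_{m-1}$ consist of a copy of $B$, a copy of $T_{m-1}(B,r)$ and $r$ isolated vertices. In each case exactly one component has order $|B|$, since $1 < |B| < |T_{m-1}(B,r)|$.

An automorphism of $T$ taking $c_1$ to $c_{m-1}$ would therefore map $B_1$ to $B_m$. It would take the neighbour of $c_1$ in $B_1$ to the neighbour of $c_{m-1}$ in $B_m$, and so $q$ would be similar to $p$ in $B$. Hence $c_1$ and $c_{m-1}$ are pseudosimilar, and Lemma~\ref{comps} gives
$$\psd(T) \; \ge \; 1 + \psd(B) + \psd\big( T_{m-1}(B,r) \big),$$
which completes the induction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainsec}

In view of Proposition~\ref{shift}, it remains to show that $x_1$ and $x_m$ are not similar in $G_m(L)$. We shall see that in fact the name of every vertex can be recovered from the unlabelled graph.

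\begin{lemma}\label{rigid}
Let $m \ge 1$, and let $L$ and $L'$ be admissible. Every isomorphism from $G_m(L)$ to $G_m(L')$ maps each vertex to the vertex with the same name. In particular, $G_m(L)$ is asymmetric.
\end{lemma}

\begin{proof}
Let $A = \{a_0,a_1,a_2\}$, and divide the other vertices into three \emph{classes}
$$V_i \; = \; \{b_i\} \cup \{ x_j \,:\, j \equiv i \!\!\pmod 3 \}.$$
A vertex of $V_i$ has exactly one neighbour in $A$, namely $a_i$. Each class is independent, because $L$ contains no multiple of $3$. Orient the edges between $V_i$ and $V_{i+1}$ towards $V_{i+1}$. Every arc then has the form $x_j \to b_{j+1}$, or $x_j \to x_k$ with $k > j$. No arc leaves a vertex $b_i$, so the orientation is acyclic.\\[-1ex]

\noindent \textbf{Claim 1}: $A$ is the only triangle.\\[-1ex]

\noindent No vertex outside $A$ has two neighbours in $A$, and the neighbours of $a_i$ outside $A$ form the independent set $V_i$. So any other triangle is disjoint from $A$. It would then have one vertex in each class, and would be a directed cycle, which is impossible.\\[-1ex]

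Thus any isomorphism $\theta : G_m(L) \to G_m(L')$ maps $A$ to $A$, and maps classes to classes. Say that a vertex outside $A$ is \emph{one-sided} if it has neighbours in at most one class. Note that $\theta$ preserves this property.\\[-1ex]

\noindent \textbf{Claim 2}: The one-sided vertices are $b_0$, $b_1$, $b_2$ and $x_1$.\\[-1ex]

\noindent These four vertices are one-sided, since no arc leaves $b_i$ and no arc enters $x_1$. If $j \ge 2$, then $x_j$ is adjacent to $x_{j-1} \in V_{j-1}$ (as $1 \in L$) and to $b_{j+1} \in V_{j+1}$.\\[-1ex]

Now $V_1$ is the only class containing two one-sided vertices, and $x_1b_2$ is the only edge joining two one-sided vertices. Hence $\theta$ fixes $x_1$ and $b_2$. It therefore preserves each of the three classes, and so fixes each $a_i$ and each $b_i$.

Since $\theta$ preserves the classes, it preserves the orientation. The vertices $x_1, \ldots, x_m$ span an acyclic digraph containing the directed path $x_1 \to \cdots \to x_m$, and this is its only directed Hamilton path. So $\theta$ fixes every $x_j$ as well.
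\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m = n - 6 \ge 2$, and let $L$ be admissible. By Proposition~\ref{shift} and Lemma~\ref{rigid}, the vertices $x_1$ and $x_j$ are pseudosimilar in $G_j(L)$ for each $2 \le j \le m$. Hence $x_m, x_{m-1}, \ldots, x_2$ is an active chain in $G_m(L)$, of length $m - 1 = n - 7$. Together with~\eqref{upper}, this shows that $\PS(n) = n - 7$.

The graphs along the chain are $G_m(L), \ldots, G_1(L)$, all of which are connected and asymmetric. Finally, by Lemma~\ref{rigid}, the isomorphism class of $G_m(L)$ determines which of the numbers $4,7,10,\ldots$ below $m$ belong to $L$. There are $\lfloor (m-2)/3 \rfloor = \lfloor (n-8)/3 \rfloor$ such numbers, and they can be chosen freely.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{degree}]
Let $H = G_{3\Delta - 9}(\{1\})$. In $H$ each $a_i$ has degree $\Delta$, each $b_i$ has degree $\Delta - 2$, and each $x_j$ has degree at most $4$. Moreover $|H| = 3\Delta - 3$ and $\psd(H) \ge 3\Delta - 10$. Take as many disjoint copies of $H$ as possible, add isolated vertices, and apply Lemma~\ref{comps}.
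\end{proof}

\section{Pseudosimilar vertices in trees}\label{treesec}

The upper bound in Theorem~\ref{forests} rests on the following proposition, which says that each step of an active chain splits a tree into at least two substantial pieces.

\begin{prop}\label{split}
Let $u$ and $v$ be pseudosimilar vertices of a tree $T$. Then $T - v$ has a component with at least seven vertices, and another with at least three.
\end{prop}

Both numbers are best possible, as is shown by the tree $T_3(B,0)$ in which $B$ is a path with three vertices. We shall obtain the proposition from a periodicity statement, Lemma~\ref{periodic}. That lemma is closely related to the characterisation in~\cite{KKC}, but we prove what we need directly. The argument is modelled on Tits' observation that an automorphism of a tree either fixes a vertex or an edge, or translates a line (see~\cite{Serre}).

We begin with a lemma on rooted trees. To \emph{prune} a rooted tree at a non-root vertex is to delete that vertex and all of its descendants.

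\begin{lemma}\label{rooted}
Let $T$ and $T'$ be isomorphic rooted trees. Suppose that pruning $T$ at $u$ and pruning $T'$ at $v$ give isomorphic rooted trees. Then some isomorphism from $T$ to $T'$ maps $u$ to $v$.
\end{lemma}

\begin{proof}
We use induction on $|T|$. By a \emph{branch} we mean a component obtained by deleting the root, rooted at the neighbour of the old root. Let $B$ and $B'$ be the branches containing $u$ and $v$, and let $D$ and $D'$ be what is left of them (possibly nothing) after pruning.

The trees $T$ and $T'$ have the same multiset of branches, and this remains true when $B$ is replaced by $D$ and $B'$ by $D'$. Hence the multisets $\{B,D'\}$ and $\{B',D\}$ agree up to isomorphism. Since $|D| < |B|$, we must have $B \cong B'$ and $D \cong D'$.

If $D$ and $D'$ are empty, then $u$ and $v$ are the roots of $B$ and $B'$. Otherwise the induction hypothesis applies to $B$ and $B'$. In either case some isomorphism from $B$ to $B'$ maps $u$ to $v$, and we extend it by pairing off the other branches.
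\end{proof}

For the rest of this section, $u$ and $v$ are pseudosimilar vertices of a tree $T$. Let $U$ be the union of the components of $T - u$ which do not contain $v$, and define $V$ in the same way with $u$ and $v$ exchanged. Let $R_u$ consist of $u$ and the vertices of $U$, let $R_v$ consist of $v$ and the vertices of $V$, and let $M$ be the set of all remaining vertices. Put
$$C_u \; = \; T[R_u \cup M] \qquad \text{and} \qquad C_v \; = \; T[R_v \cup M].$$
Thus $C_u$ and $C_v$ are trees, $T - u = C_v + U$ and $T - v = C_u + V$. The components of $V$ are smaller than $C_v$, so an isomorphism from $T - u$ to $T - v$ must map $C_v$ to $C_u$. By cancellation,
\begin{equation}\label{iso}
C_u \; \cong \; C_v \qquad \text{and} \qquad U \; \cong \; V.
\end{equation}
Fix an isomorphism $\psi : C_u \to C_v$.

Given a path $z_1 \ldots z_N$ in $T$, delete its edges, and let $H_j$ be the component containing $z_j$, rooted at $z_j$. We call $H_1 \ldots H_N$ the \emph{word} of the path; its letters are rooted trees, considered up to isomorphism.

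\begin{lemma}\label{periodic}
Suppose that $u$ and $v$ are not adjacent. Then there are integers $\ell \ge 1$ and $N \ge 2\ell + 1$, and a path $z_1 \ldots z_N$ with $u = z_\ell$ and $v = z_{N+1-\ell}$, whose word satisfies
$$H_{j+\ell} \; \cong \; H_j \qquad \text{for every } 1 \le j \le N - \ell.$$
\end{lemma}

\begin{proof}
Let $w$ be the neighbour of $v$ in $M$, so $vw$ is the only edge leaving $R_v$. We first locate the image of $w$.\\[-1ex]

\noindent \textbf{Claim 1}: $\psi$ does not fix a vertex, and does not exchange the ends of an edge.\\[-1ex]

\noindent A fixed vertex lies in both $C_u$ and $C_v$, and hence in $M$. If we root $T$ there, then $C_u$ and $C_v$ are obtained by pruning $T$ at $v$ and at $u$, and $\psi$ is an isomorphism of rooted trees. By Lemma~\ref{rooted}, $u$ and $v$ are similar, a contradiction. If $\psi$ exchanges the ends of an edge, then that edge lies in $M$. We subdivide it, take the new vertex as the root, and argue in the same way.\\[-1ex]

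\noindent \textbf{Claim 2}: $\psi(w) \in R_v$.\\[-1ex]

\noindent Define $f : C_u \to C_u$ by $f(y) = w$ if $\psi(y) \in R_v$, and $f(y) = \psi(y)$ otherwise. Then $f$ sends adjacent vertices to adjacent or equal vertices. It is well known that such a map of a tree fixes a vertex or exchanges the ends of an edge~\cite{NR}. (If there is no fixed vertex, let each $y$ select the first edge of the path from $y$ to $f(y)$. There are fewer edges than vertices, so some edge is selected by both of its ends, and these ends must be exchanged.)

Suppose that $f$ exchanges the ends of an edge $yy'$. By Claim~1 we may assume that $\psi(y) \in R_v$, and so $y' = f(y) = w$. But $\psi(y')$ is adjacent to $\psi(y)$, so it lies in $R_v \cup \{w\}$. Thus $y = f(y') = w$ too, which is absurd. Hence $f$ fixes some vertex $y$. As $\psi(y) \neq y$ by Claim~1, we have $\psi(y) \in R_v$ and $y = w$, as claimed.\\[-1ex]

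Let $y_0 y_1 \ldots y_\ell$ be the path from $y_0 = w$ to $y_\ell = \psi(w)$, so that $y_1 = v$ and $y_1, \ldots, y_\ell \in R_v$. We extend it backwards by setting
$$y_{j-\ell} \; = \; \psi^{-1}(y_j) \qquad \text{for } j = \ell - 1, \, \ell - 2, \, \ldots,$$
stopping at the first $j$ for which $y_j \notin V(C_v)$. Consecutive terms are adjacent, since $\psi^{-1}$ preserves edges. Moreover $y_{j-1} \neq y_{j+1}$ whenever both are defined. For $j \ge 1$ this is clear; for $j = 0$ it holds because $y_{-1}$ lies in $C_u$ and $y_1 = v$ does not; and for $j < 0$ it follows from the same statement for $j + \ell$. A walk in a tree which never backtracks is a path, so the process does stop, say at $j = i < 0$.

Now $y_i \in R_u$ and $y_{i+1} \notin R_u$, so $y_i = u$. The last term to have been defined is $y_{i+1-\ell}$. Relabel the path $y_{i+1-\ell} \ldots y_\ell$ as $z_1 \ldots z_N$. Then $u = z_\ell$ and $v = z_{N+1-\ell}$, we have $N = 2\ell - i \ge 2\ell + 1$, and $\psi(z_j) = z_{j+\ell}$ for each $j \le N - \ell$.

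Finally, $C_u$ consists of $H_1, \ldots, H_{N-\ell}$ joined along the path, and $C_v$ consists of $H_{\ell+1}, \ldots, H_N$ joined along the path. Since $\psi$ maps the first of these subpaths onto the second, it maps $H_j$ isomorphically onto $H_{j+\ell}$.
\end{proof}

Proposition~\ref{split} now follows, because a periodic word with a very small period is a palindrome.

\begin{proof}[Proof of Proposition~\ref{split}]
We shall show, by induction on $|T|$, that $|C_u| \ge 7$ and that $V$ has a component with at least three vertices. This suffices, as $T - v = C_u + V$.\\[-1ex]

\noindent \textbf{Case 1}: $u$ and $v$ are adjacent.\\[-1ex]

\noindent Here $M$ is empty, so by~\eqref{iso},
$$C_v - \psi(u) \; \cong \; C_u - u \; = \; U \; \cong \; V \; = \; C_v - v.$$
If $\psi(u)$ and $v$ were similar in $C_v$, then some isomorphism from $C_u$ to $C_v$ would take $u$ to $v$. Combining it with its inverse, we would obtain an automorphism of $T$ exchanging $u$ and $v$. So $\psi(u)$ and $v$ are pseudosimilar in $C_v$. By the induction hypothesis $V = C_v - v$ has a component with at least seven vertices, and hence also $|C_u| = |C_v| \ge 7$.\\[-1ex]

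\noindent \textbf{Case 2}: $u$ and $v$ are not adjacent.\\[-1ex]

\noindent Let $W = H_1 \ldots H_N$ be the word given by Lemma~\ref{periodic}. It is not a palindrome, since otherwise the reversal of the path would extend to an automorphism of $T$ taking $u = z_\ell$ to $v = z_{N+1-\ell}$. In particular $\ell \ge 2$, so $u$ and $v$ are interior vertices of the path. They have the same degree in $T$, and therefore
\begin{equation}\label{ends}
H_\ell \text{ is trivial} \quad \Leftrightarrow \quad H_{N+1-\ell} \text{ is trivial}.
\end{equation}

\noindent \textbf{Claim 1}: $V$ has a component with at least three vertices.\\[-1ex]

\noindent Suppose not; by~\eqref{iso}, neither does $U$. The first $\ell - 1$ letters of $W$ make up one component of $U$, and the last $\ell - 1$ make up one component of $V$. Hence $\ell \le 3$.

If $\ell = 3$, then $H_1$, $H_2$, $H_{N-1}$ and $H_N$ are trivial. So either every letter is trivial, or the non-trivial letters are those in positions divisible by $3$, in which case $3$ divides $N + 1$. Either way $W$ is a palindrome.

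If $\ell = 2$, then $N$ is even, as otherwise $W$ is a palindrome. Thus $H_2 \cong H_N$ and $H_{N-1} \cong H_1$. Each of $H_1$ and $H_N$ has at most two vertices, so~\eqref{ends} implies that $H_1 \cong H_2$, and again $W$ is a palindrome. This contradiction proves the claim.\\[-1ex]

\noindent \textbf{Claim 2}: $|C_u| \ge 7$.\\[-1ex]

\noindent Suppose that $|R_u| + |M| \le 6$. We have $|R_u| \ge 4$ by Claim~1 and~\eqref{iso}, and so $1 \le |M| \le 2$. The first $\ell$ letters of $W$ form a full period and make up $R_u$, while the next $t = N - 2\ell$ letters make up $M$. As $|M| < |R_u|$, we have $t < \ell$. Hence
$$W \; = \; PQPQP, \qquad \text{where } P = H_1 \ldots H_t \text{ and } Q = H_{t+1} \ldots H_\ell.$$
The letters of $P$ contain $|M| \le 2$ vertices in total, and those of $Q$ contain $|R_u| - |M| \le 4$.

A word with at most two vertices in total is a palindrome, so $P$ is one. The first letter of $Q$ is $H_{t+1} \cong H_{N+1-\ell}$ and the last is $H_\ell$, so by~\eqref{ends} they are both trivial or both non-trivial. If $Q$ has more than one letter, then in the former case at most two vertices lie between its end letters, and in the latter $Q$ consists of two single edges. So $Q$ is a palindrome as well, and hence so is $W$. This contradiction proves Claim~2, and with it the proposition.
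\end{proof}

\section{Proofs of Theorems~\ref{forests} and~\ref{ambient}}\label{proofsec}

The bound for forests is obtained by applying Proposition~\ref{split} at every step of a chain.

\begin{proof}[Proof of Theorem~\ref{forests}]
We first show, by induction on $n$, that every forest $F$ of order $n$ satisfies
\begin{equation}\label{bound}
\psd(F) \; \le \; \max\left\{ 0, \, \frac{n-7}{4} \right\}.
\end{equation}
Suppose that $\psd(F) \ge 1$, and let $v$ be the first vertex of a longest active chain. By Lemma~\ref{comps}, $v$ has a mate in its own component. So, by Proposition~\ref{split}, we may write $F - v = F_1 + F_2$ with $|F_1| \ge 7$ and $|F_2| \ge 3$. Lemma~\ref{comps} and the induction hypothesis give
$$\psd(F) \; = \; 1 + \psd(F_1) + \psd(F_2) \; \le \; 1 + \frac{|F_1| - 7}{4} + \frac{|F_2| - 3}{4} \; = \; \frac{n-7}{4},$$
which proves~\eqref{bound}.

For the lower bound, let $B$ be the path with three vertices, with $p$ an end and $q$ the centre, and put $S_s = T_s(B,0)$ for $s \ge 2$. By~\eqref{order} and Proposition~\ref{string},
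$$|S_s| \; = \; 4s - 1 \qquad \text{and} \qquad \psd(S_s) \; \ge \; s - 2 \; = \; \frac{|S_s| - 7}{4}.$$
This deals with the case $n \equiv 3 \pmod 4$. Adding at most three isolated vertices gives an extremal forest for every other $n \ge 7$.

It remains to find a tree of depth $n/4 - O(n^{2/3})$ for every large $n$. Let $m$ be an even integer with $n^{1/3} \le m < n^{1/3} + 2$. Since $m - 1$ is coprime to $4m$, there are integers $r$ and $s$ such that
$$n + 1 \; = \; 4ms + (m-1)r \qquad \text{and} \qquad 0 \le r < 4m.$$
Note that $s \ge n/(4m) - m$, so $s \ge 2$ when $n$ is large. Consider $T = T_m(S_s,r)$, where the two chosen vertices of $S_s$ are a leaf and a non-leaf. By~\eqref{order} it has $m(4s-1) + (m-1)(r+1) = n$ vertices, and by Proposition~\ref{string},
$$\psd(T) \; \ge \; (m-2)(s-1) \; \ge \; \frac{n}{4} - \frac{n}{2m} - m^2 \; = \; \frac{n}{4} - O(n^{2/3}),$$
as required.
\end{proof}

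Lastly, we place several of the graphs of Theorem~\ref{main} side by side.

\begin{proof}[Proof of Theorem~\ref{ambient}]
Write $G_m = G_m(\{1\})$, and let
$$G \; = \; G_2 + G_3 + \cdots + G_{t+1},$$
which has $8 + 9 + \cdots + (t+7) = t(t+15)/2 = n$ vertices. Working through the components from smallest to largest, we reduce each in turn to a copy of $G_1$, using the chain from the proof of Theorem~\ref{main}. By Lemma~\ref{comps} this is an active chain in $G$. It has length $n - 7t$, and takes at most $t$ steps in each component.

Let $\rho$ be an ambient automorphism, and consider the first step for which it accounts. Suppose that this step deletes $v$ from the current graph $G'$, that $u$ is the corresponding mate, and that $v$ came from the component $G_m$ of $G$. The components of $G'$ are some copies of $G_1$, a graph $G_{k}$ with $2 \le k \le m$ which contains $v$, and the untouched graphs $G_{m+1}, \ldots, G_{t+1}$. No other component is isomorphic to $G_k$, so $u$ also lies in $G_k$, by Lemma~\ref{comps}.

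Each untouched graph is therefore the only component of its order, both in $G' - u$ and in $G' - v$. So $\rho$ maps it to itself, and by Lemma~\ref{rigid} fixes all of its vertices. But $\rho$ cannot account for the deletion of a vertex which it fixes, since that vertex belongs to the domain of the required isomorphism and not to its range. Hence $\rho$ accounts only for steps inside $G_m$, and there are at most $t$ of these.

Active chains and ambient automorphisms are unaffected by taking complements. The complement of $G$ is connected, since $t \ge 2$, and so it is the graph we seek.
\end{proof}

\section{Open problems}\label{qsec}

Of the problems in~\cite{Iv}, what remains is the maximum depth of planar graphs and of graphs of bounded degree. We have not proved any upper bound for these classes better than~\eqref{upper}. In the graphs $G_m(L)$ the whole block is attached to six fixed vertices, which forces large degrees and, for large $m$, a $K_{3,3}$ minor. We believe that this cannot be avoided.

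\begin{conj}\label{conjdeg}
For every $\Delta \in \N$ there is an $\eps > 0$ such that $\psd(G) \le (1 - \eps)|G|$ for every graph $G$ of maximum degree at most $\Delta$.
\end{conj}

By Corollary~\ref{degree}, one cannot take $\eps$ larger than $7/(3\Delta - 3)$ when $\Delta \ge 4$. For planar graphs, Theorem~\ref{forests} shows that the depth can be $n/4 - O(1)$.

\begin{qu}
Is there an $\eps > 0$ such that $\psd(G) \le (1 - \eps)|G|$ for every planar graph $G$? If so, what is the largest such $\eps$?
\end{qu}

Finally, our result for trees is exact only when $n \equiv 3 \pmod 4$. Lemma~\ref{periodic} shows that trees of positive depth are highly constrained, so the error term for other orders may well depend on the arithmetic of $n$.

\begin{qu}
Is there, for every $n$, a tree of order $n$ and depth $n/4 - O(1)$?
\end{qu}

\end{document}
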